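\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Symmetric fermionic marginals enforce parity superselection, with two exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure fermionic states of definite parity have marginals with equal spectra across every bipartition of the modes. We determine exactly how far the converse holds. A pure $n$-mode state has equal marginal spectra for all bipartitions into Bogoliubov modes if and only if it has definite parity or belongs to one of two explicit families, one for odd $n$ and one for $n$ divisible by four. Neither family survives the addition of an empty mode. With one such mode, spectral symmetry is therefore equivalent to parity superselection. We also bound the asymmetry of arbitrary states, independently of $n$, and find that the largest violation of the Araki--Lieb inequality is $\ln 2$, which answers a question of Moriya.
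\end{abstract}

\maketitle

\section{Introduction}

The two parts of a pure bipartite state normally have the same nonzero eigenvalues. This consequence of the Schmidt decomposition is what allows one to speak of \emph{the} entanglement spectrum of a state. For fermionic modes it can fail, because operators of different subsystems need not commute. There are pure two-mode states in which one mode is pure and the other is maximally mixed~\cite{Moriya2002}.

The failure disappears under the parity superselection rule (SSR), which excludes superpositions of even and odd particle numbers. This was proved by Moriya~\cite{Moriya2005} and by Friis~\cite{Friis2016}; see Ref.~\cite{Szalay2021} for a review. Friis argued on this basis that a reasonable fermionic information theory needs the SSR, and traced the rule to relativity through the spin-statistics connection and invariance under $2\pi$ rotations~\cite{HKW1968}. The theorem behind this argument, however, shows only that the SSR is \emph{sufficient} for symmetric marginals.

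Later work has approached necessity from two sides. The SSR can be derived from operational premises such as no-signalling~\cite{DAriano2014,Johansson2016,Vidal2021}, but these concern the allowed operations and do not tell us what symmetric marginals imply for a state. Amosov and Filippov~\cite{AmosovFilippov2017} studied that question for one fixed bipartition. They related equispectral marginals to those of superselected states by local unitaries, and found that many states of indefinite parity are equispectral. No converse can hold in that setting.

The SSR, however, guarantees symmetry for \emph{every} choice of modes, including those reached by Bogoliubov transformations. Here we classify all pure states with this property, for any number $n$ of modes. If $n\equiv2 \pmod 4$, they are exactly the superselected states. Otherwise there is one additional family, and it is eliminated by adjoining a single empty mode. The implication of Refs.~\cite{Moriya2005,Friis2016} thereby becomes an equivalence.

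We also make the implication quantitative and extend it to mixed states. Moriya showed that the Araki--Lieb inequality~\cite{ArakiLieb1970} and weak monotonicity hold under the SSR and can fail without it. He bounded the violation of the former by $3\ln2$ and left its maximum open~\cite[Remark~4]{Moriya2005}. We show that the maximum is $\ln2$ for both inequalities, and give bounds that vanish as the SSR is approached.

Section~\ref{sec:fock} sets up the Fock space, and Sec.~\ref{sec:bip} its bipartitions. The exceptional states are constructed in Sec.~\ref{sec:exc}, and the classification is proved in Sec.~\ref{sec:main}. The quantitative bounds follow in Sec.~\ref{sec:approx}. Two auxiliary lemmas are proved in the Appendices.

\section{The Fock space and its symmetries}\label{sec:fock}

We consider $n$ modes with $\{b_j,b_k^\dagger\}=\delta_{jk}$ and $\{b_j,b_k\}=0$. Vectors are written as polynomials (forms) in anticommuting variables $\xi_1,\dots,\xi_n$, so that the vacuum is $1$ and $b_j^\dagger$ multiplies by $\xi_j$ from the left. The part of $x$ of degree $d$ is denoted by $x_d$. The parity operator $P$ acts on it as $(-1)^d$. We split each state vector into its even and odd parts,
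\begin{equation}
\psi=\psi_++\psi_-,\qquad P\psi_\pm=\pm\psi_\pm .
\end{equation}
The SSR demands that one of them vanishes.

The Majorana operators are $c_{2j-1}=b_j+b_j^\dagger$ and $c_{2j}=i(b_j^\dagger-b_j)$. For $v\in\mathbb C^{2n}$ we put $c(v)=\sum_av_ac_a$, so that $\{c(u),c(v)\}=2\sum_au_av_a$. Every orthonormal basis of $\mathbb R^{2n}$ defines new Majorana operators, and hence a set of \emph{Bogoliubov modes}.

We need some standard tools from the theory of spinors~\cite{Chevalley1954}. Let $G_n$ be the group generated by the exponentials of complex linear combinations of the $c_ac_b$ with $a\ne b$. Each $g\in G_n$ commutes with $P$ and satisfies $g^{-1}c(v)g=c(Rv)$ for a complex orthogonal matrix $R$. The group contains multiplication by $e^\omega$ for any 2-form $\omega$. It contains the exponentials of linear combinations of $N_j=b_j^\dagger b_j-\frac12$ and, up to scalar factors, all invertible linear substitutions of the $\xi_j$. It also contains
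\begin{equation}
g_X=\exp\sum_{j<k}X_{jk}b_kb_j
\end{equation}
for every complex antisymmetric matrix $X$.

To an even form $x$ we associate the polynomial $x[X]=(g_Xx)_0$. For $j_1<\dots<j_d$, the coefficient of $X_{j_1j_2}\cdots X_{j_{d-1}j_d}$ in $x[X]$ equals that of $\xi_{j_1}\cdots\xi_{j_d}$ in $x$. The map $x\mapsto x[X]$ is therefore injective.

Particle-hole conjugation is the antiunitary operator $C$ with $Cb_jC^{-1}=b_j^\dagger$ and $C1=\xi_1\cdots\xi_n$. It commutes with every $c_a$, and
\begin{equation}\label{eq:C}
CP=(-1)^nPC,\qquad C^2=(-1)^{n(n-1)/2}.
\end{equation}
The bilinear form $\beta(x,y)=\langle Cx|y\rangle$ obeys $\beta(c(v)x,y)=\beta(x,c(v)y)$. Hence $\beta$ is invariant under $G_n$. Moreover, $\beta(x,y)$ is the coefficient of $\xi_1\cdots\xi_n$ in the product $x^{\mathrm t}y$, where $x^{\mathrm t}=\sum_d(-1)^{d(d-1)/2}x_d$ is $x$ with the order of all factors reversed.

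\section{Bipartitions and their marginals}\label{sec:bip}

A subsystem $A$ of $m$ Bogoliubov modes is specified by a subspace $V_A\subset\mathbb R^{2n}$ of dimension $2m$. The operators $c(v)$ with $v\in V_A$ generate an algebra $\mathcal A_A$ isomorphic to the $2^m\times2^m$ matrices. As in Ref.~\cite{Friis2016}, the marginal $\rho_A$ is the density matrix that reproduces all expectation values on $\mathcal A_A$. Subsystems are disjoint if their subspaces are orthogonal, and $(A|B)$ is a \emph{bipartition} if $V_B=V_A^\perp$. We write $\spec$ for the nonzero eigenvalues with multiplicities. A pure state is called \emph{symmetric} if $\spec\rho_A=\spec\rho_B$ for every bipartition.

The two marginals are conveniently compared by means of the unitary $U$ defined by $U\psi=\psi_++i\psi_-$. The following is a finite-dimensional form of twisted duality~\cite{Foit1983}.

\begin{lemma}\label{lem:twist}
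For every pure state $\psi$ and every bipartition, $\spec\rho_B(\psi)=\spec\rho_A(U\psi)$.
\end{lemma}

\begin{proof}
We have $U^\dagger c(v)U=iPc(v)$. For $v\in V_A$ this commutes with all $c(w)$ with $w\in V_B$. By counting dimensions, $U^\dagger\mathcal A_AU$ is the full commutant of $\mathcal A_B$. These two algebras define a tensor product, to which the Schmidt decomposition applies.
\end{proof}

Under the SSR we have $U\psi\propto\psi$, which recovers the theorem of Refs.~\cite{Moriya2005,Friis2016}.

Lemma~\ref{lem:twist} also gives the difference of the purities. Choose an orthonormal basis of $\mathbb R^{2n}$ in which the vectors with indices in a set $K$ span $V_A$. Let $\hat c_J$ be the ordered product of the corresponding Majorana operators with indices in $J$, times $i^{|J|(|J|-1)/2}$. These operators are Hermitian, and $\tr\rho_A^2=2^{-m}\sum_{J\subset K}\langle\hat c_J\rangle^2$. For even $|J|$, the expectation values in $\psi$ and $U\psi$ agree. For odd $|J|$, they are $2\re z_J$ and $-2\im z_J$, where $z_J=\langle\psi_+|\hat c_J|\psi_-\rangle$. Therefore
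\begin{equation}\label{eq:purity}
\tr\rho_A^2-\tr\rho_B^2=2^{2-m}\sum_{J\subset K,\ |J|\ \mathrm{odd}}\re\bigl(z_J^2\bigr).
\end{equation}

It matters that we admit all Bogoliubov modes. The two-mode state $\gamma_0+\gamma_1\xi_1+\gamma_2\xi_2+\gamma_{12}\xi_1\xi_2$ has equal spectra on modes $1$ and $2$ exactly if $\re(\gamma_0\gamma_{12}\gamma_1^*\gamma_2^*)=0$~\cite{AmosovFilippov2017}. The state $(1+\xi_1)/\sqrt2$ passes this test after every number-conserving change of modes. Yet its marginal is pure on the mode formed by $c_1,c_3$, and maximally mixed on that formed by $c_2,c_4$.

\section{Evading superselection\textemdash two exceptional families}\label{sec:exc}

Some states violate the SSR without any bipartition revealing it. We call a state with $\psi_+\neq0\neq\psi_-$ \emph{exceptional} if, up to a global phase, it is of one of the following two types.

\emph{Type I.} The number $n$ is odd, and
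\begin{equation}
\psi=\alpha\,\phi+\alpha'\,C\phi,\qquad\alpha,\alpha'\in\mathbb C,
\end{equation}
where $\phi$ is the vacuum of some set of $n$ Bogoliubov modes. In $C\phi$, all of these modes are occupied.

Such states are symmetric. In any bipartition one side, say $A$, has $2m<n$. Every element of $\mathcal A_A$ is then a polynomial of degree less than $n$ in the mode operators, and cannot connect $\phi$ to $C\phi$. Hence $\rho_A(U\psi)=\rho_A(\psi)$, and Lemma~\ref{lem:twist} applies.

\emph{Type II.} The number $n$ is divisible by four, and
\begin{equation}
\psi=\phi_++e^{\pm i\pi/4}\phi_-,
\end{equation}
where $\phi_+$ is even, $\phi_-$ is odd, and both are fixed by $C$. Such real spinors exist by Eq.~(\ref{eq:C}); for $n=4$ they are familiar from fermionic linear optics~\cite{Oszmaniec2014}. An example is
\begin{equation}
\psi=\tfrac12\bigl[1+\xi_1\xi_2\xi_3\xi_4+e^{i\pi/4}(\xi_1+\xi_2\xi_3\xi_4)\bigr].
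\end{equation}

These states are symmetric as well. We have $U\psi=PC\psi$ for the upper sign and $U\psi=C\psi$ for the lower sign. Conjugation by $P$ or $C$ is a linear or antilinear automorphism of each $\mathcal A_A$, so neither operator changes $\spec\rho_A$. Lemma~\ref{lem:twist} again applies. This family has $2^n-1$ real parameters, one more than the set of all superselected pure states.

\section{Symmetric marginals \& superselection}\label{sec:main}

Our main result is that there are no other exceptions.

\begin{theorem}\label{thm:main}
For a pure state $\psi$ of $n\ge2$ modes, the following are equivalent.
\begin{itemize}
\item[(a)] $\spec\rho_A=\spec\rho_B$ for every bipartition.
\item[(b)] $\tr\rho_A^2=\tr\rho_B^2$ for every bipartition.
\item[(c)] $\psi$ satisfies the SSR or is exceptional.
\end{itemize}
In particular, for $n\equiv2\pmod4$ a pure state is symmetric if and only if it satisfies the SSR.
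\end{theorem}

\begin{proof}
We have shown (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. Assume (b), and let $\psi_+$ and $\psi_-$ both be nonzero. For odd $r<n$, define the alternating multilinear form
\begin{equation}
Z_r(\mathbf v)=\langle\psi_+|c[\mathbf v]|\psi_-\rangle,\qquad\mathbf v=(v_1,\dots,v_r),
\end{equation}
where $c[\mathbf v]$ is the antisymmetrized product of the $c(v_i)$.

\emph{Step 1: each $Z_r$ has a fixed phase.} Fix an orthonormal basis and put $q_J=\re(z_J^2)$. We show by induction on odd $r<n$ that $q_J=0$ for $|J|=r$. By Eq.~(\ref{eq:purity}) and the induction hypothesis, $\sum_{J\subset K,|J|=r}q_J=0$ whenever $|K|=r+1$. These equations have only the zero solution~\cite{Gottlieb1966}. Indeed, with $|J|=r$, $|K|=r+1$ and $|L|=r-1$, expanding the squares gives
\begin{align}
\sum_K\Bigl(\sum_{J\subset K}q_J\Bigr)^2&=\sum_L\Bigl(\sum_{J\supset L}q_J\Bigr)^2\nonumber\\
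&\quad+2(n-r)\sum_Jq_J^2 .
\end{align}
The basis was arbitrary, so $\re[Z_r(\mathbf v)^2]=0$ for all orthonormal real $\mathbf v$, and by orthogonalization for all real $\mathbf v$. The product of the real polynomials $\re Z_r-\im Z_r$ and $\re Z_r+\im Z_r$ thus vanishes identically, and so does one of the factors. Consequently,
\begin{equation}\label{eq:phase}
Z_r(\mathbf v)^*=\pm i\,Z_r(\mathbf v)\quad\text{for all real }\mathbf v,
\end{equation}
with a sign that depends only on $r$.

\emph{Step 2: extension to $G_n$.} For real $\mathbf v$ we have $Z_r(\mathbf v)^*=\beta(\psi_+,c[\mathbf v]C\psi_-)$, whereas $Z_r(\mathbf v)$ equals $\beta(C\psi_+,c[\mathbf v]\psi_-)$ up to the sign $C^2$. Written in this way, Eq.~(\ref{eq:phase}) is multilinear and extends to complex $\mathbf v$. By invariance of $\beta$, it remains true when any $g\in G_n$ is applied to the four vectors $\psi_\pm$ and $C\psi_\pm$. Letting $c[\mathbf v]$ run through the products of $r$ creation operators, we obtain
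\begin{equation}\label{eq:key}
\bigl[(g\psi_+)^{\mathrm t}\,gC\psi_-\bigr]_{n-r}
=\lambda_r\bigl[(gC\psi_+)^{\mathrm t}\,g\psi_-\bigr]_{n-r}
\end{equation}
for all $g\in G_n$, with a constant $\lambda_r=\pm i$. If $Z_r=0$, both sides vanish.

We also record a criterion for $Z_r$ to vanish. The quantity $I_r(x,y)=\sum_{|J|=r}\beta(x,\hat c_Jy)^2$ is invariant under $G_n$, because $G_n$ acts on $\mathbf v$ by complex orthogonal matrices. By Eq.~(\ref{eq:phase}), all terms of $I_r(\psi_+,C\psi_-)$ have the same phase, so that this number is zero only if $Z_r=0$. Since $I_r$ is homogeneous of degree four, we conclude:
\begin{itemize}
\item[($*$)] If an element of $G_n$ multiplies both $g\psi_+$ and $gC\psi_-$ by the same positive number $s\ne1$, for some $g\in G_n$, then $Z_r=0$ for all odd $r<n$.
\end{itemize}

\emph{Step 3: even $n$.} Here $C$ preserves parity. For an odd form $y$, the coefficient of $\xi_j$ in $g_Xy$ is $(b_jy)[X]$. Some $b_j\psi_-$ is nonzero, so $(g_X\psi_-)_1\neq0$ for some $X$. After a further linear substitution we find $g_0\in G_n$ such that all $n$ coefficients of $(g_0\psi_-)_1$ are nonzero. Put
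\[
x=g_0\psi_+,\ \ x'=g_0C\psi_+,\ \ y=g_0\psi_-,\ \ y'=g_0C\psi_-.
\]
For $r=n-1$ and $g=g_Xg_0$, Eq.~(\ref{eq:key}) becomes
\begin{equation}\label{eq:ratio}
\lambda_{n-1}\frac{x'[X]}{x[X]}=\frac{(b_jy')[X]}{(b_jy)[X]},\qquad j=1,\dots,n,
\end{equation}
where the denominators are nonzero polynomials. The forms $b_jy$ and $b_jy'$ do not contain $\xi_j$, so the right-hand side is independent of $X_{jk}$ for all $k$. This holds for every $j$, and hence the ratio is a constant $\mu$.

Injectivity now gives $x'\propto x$ and $b_j(y'-\mu y)=0$ for all $j$. Since $y'-\mu y$ is odd, it vanishes. Thus $C\psi_\pm\propto\psi_\pm$. An antiunitary operator with $C^2=-1$ has no eigenvectors, so $n$ is divisible by four. Up to a global phase we can write $\psi=\phi_++e^{i\theta}\phi_-$ with $C\phi_\pm=\phi_\pm$. On real vectors, $Z_{n-1}$ is then $e^{i\theta}$ times a real form. It is nonzero because $x'[X]\,(b_jy)[X]$ is. Equation~(\ref{eq:phase}) forces $\theta=\pm\pi/4$ modulo $\pi$, and $\psi$ is of type~II.

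\emph{Step 4: odd $n$.} Now $\psi_+$ and $C\psi_-$ are even, while $C\psi_+$ and $\psi_-$ are odd. For even forms, define
\begin{equation}\label{eq:WQ}
W(x,y)=x_0y_2-y_0x_2,\qquad Q(x)=x_0x_4-\tfrac12x_2^2 .
\end{equation}
For $r=n-2$, Eq.~(\ref{eq:key}) reads
\begin{equation}\label{eq:W}
W(g\psi_+,gC\psi_-)=\lambda_{n-2}\,(gC\psi_+)_1\,(g\psi_-)_1 .
\end{equation}
The left-hand side is therefore a product of two 1-forms for every $g$. Suppose that $\psi_+$ and $C\psi_-$ are linearly independent. By Lemma~\ref{lem:normal}(a) of Appendix~\ref{app:normal}, some $g$ maps their span onto that of $1$ and $\xi_1\xi_2$. On this space $e^{N_3}$ acts as $e^{-1/2}$, so ($*$) gives $Z_{n-2}=0$. But for this $g$, the left-hand side of Eq.~(\ref{eq:W}) is a nonzero multiple of $\xi_1\xi_2$. This contradiction proves $C\psi_-\propto\psi_+$, and hence $\psi_-\propto C\psi_+$.

For $n\geq5$, Eq.~(\ref{eq:key}) with $r=n-4$ now states that $Q(g\psi_+)$ is a multiple of $(g\psi_-)_1(g\psi_-)_3$. For $n=3$ we have $Q=0$. In either case, Lemma~\ref{lem:normal}(b) provides a $g$ with
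\begin{equation}
g\psi_+\propto1+\xi_1\eta,
\end{equation}
where $\eta$ is a 3-form in $\xi_2,\dots,\xi_n$. If $n=3$, then $\eta=0$. If $n\geq5$, the operator $\exp(3N_1-N_2-\dots-N_n)$ multiplies this vector by $e^{(n-4)/2}\neq1$. Then ($*$) gives $Z_{n-4}=0$, so that $\xi_1\eta\propto Q(g\psi_+)=0$.

Thus $\psi_+$ is annihilated by the $n$ independent, mutually anticommuting operators $g^{-1}b_jg=c(u_j)$. Since $\{c(u),c(u')^\dagger\}=2\sum_au_au_a'^*$, orthonormalizing the $u_j$ turns these into the annihilation operators of $n$ Bogoliubov modes. The vector $\psi_+$ is their vacuum, and $\psi$ is of type~I.
\end{proof}

The exceptional states make use of every available mode, which leads to an exact converse for all $n$.

\begin{corollary}
A pure state satisfies the SSR if and only if it is symmetric after one empty mode has been adjoined. More precisely, there is a constant $\kappa_n>0$ such that every pure $n$-mode state, enlarged in this way, has a bipartition with
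\begin{equation}\label{eq:lower}
\bigl|\tr\rho_A^2-\tr\rho_B^2\bigr|\ge\kappa_n\|\psi_+\|^2\|\psi_-\|^2 .
\end{equation}
\end{corollary}

\begin{proof}
For an exceptional state, $C\psi_+$ is proportional to $\psi_+$ or to $\psi_-$. If the enlarged state were exceptional, the new operator $b_{n+1}$ would therefore annihilate $C\psi_+$. But $b_{n+1}^\dagger C\psi_+=Cb_{n+1}\psi_+=0$ as well, which is impossible. Theorem~\ref{thm:main} gives the equivalence. By Eq.~(\ref{eq:purity}), the largest purity difference is $\|\psi_+\|^2\|\psi_-\|^2$ times a continuous function of the normalized vectors $\psi_\pm/\|\psi_\pm\|$. This function has no zeros, and hence has a positive minimum by compactness.
\end{proof}

\section{Approximate superselection \& entropy inequalities}\label{sec:approx}

We next ask how asymmetric a state can be. Following Moriya~\cite{Moriya2005}, we measure the deviation of a density operator $\rho$ from the SSR by its fidelity with $P\rho P$, and set
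\begin{equation}
F=\|\sqrt\rho\,P\sqrt\rho\,\|_1,\qquad\epsilon=\tfrac12(1-F).
\end{equation}
Then $\epsilon=0$ exactly if $[\rho,P]=0$. For a pure state, $\epsilon$ is the smaller of the weights $\|\psi_\pm\|^2$. Let $S_A=-\tr\rho_A\ln\rho_A$, let $h$ be the binary entropy, and define
\begin{equation}\label{eq:f}
f(\epsilon)=\int_{-1/2}^{1/2}\int_{-1/2}^{1/2}
\frac{2\epsilon(1-\epsilon)\,du\,dv}{1-\epsilon+2\epsilon(u^2+v^2)}\ \le\ 2\epsilon .
\end{equation}

\begin{theorem}\label{thm:bounds}
For every state and all disjoint subsystems $A$, $B$, $D$,
\begin{align}
|S_A-S_B|&\le S_{AB}+\min\{f(\epsilon),h(\epsilon)\},\label{eq:AL}\\
S_A+S_D&\le S_{AB}+S_{BD}+h(\epsilon).\label{eq:WM}
\end{align}
If the state is pure and $(A|B)$ is a bipartition, then the sums $\Lambda_k$ of the $k$ largest eigenvalues satisfy
\begin{equation}\label{eq:KF}
|\Lambda_k(\rho_A)-\Lambda_k(\rho_B)|\le\sqrt{\epsilon(1-\epsilon)}\quad\text{for all }k.
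\end{equation}
\end{theorem}

\begin{proof}
Diagonalize $\sqrt\rho P\sqrt\rho=\sum_a\mu_a|a\rangle\langle a|$. Append $n+1$ modes after the given ones in the Jordan--Wigner order. Choose orthonormal states $|r_a\rangle$ of these modes, even if $\mu_a\ge0$ and odd otherwise. Then $\Psi=\sum_a\sqrt\rho\,|a\rangle\otimes|r_a\rangle$ purifies $\rho$, and its total parity has expectation value $\sum_a|\mu_a|=F$. Hence $\|\Psi_-\|^2=\epsilon$.

Let $R$ comprise all modes outside $ABD$, and let primes refer to the state $U\Psi$. Lemma~\ref{lem:twist} gives $S_A=S'_{BDR}$ and $S_{AB}=S'_{DR}$. Strong subadditivity holds for all fermionic states, with or without the SSR~\cite[Theorem~10.1]{ArakiMoriya2003}, so that $S'_{BDR}+S'_D\le S'_{DR}+S'_{BD}$. With $\delta_Y=S'_Y-S_Y$, we obtain
\begin{equation}\label{eq:delta}
S_A+S_D-S_{AB}-S_{BD}\le\delta_{BD}-\delta_D .
\end{equation}

Averaging either $\Psi$ or $U\Psi$ over conjugation by $P$ gives the same state $\bar\rho=|\Psi_+\rangle\langle\Psi_+|+|\Psi_-\rangle\langle\Psi_-|$. Consider the asymmetries~\cite{GMS2009} $\chi_Y=S(\bar\rho_Y)-S_Y$ and $\chi_Y'=S(\bar\rho_Y)-S'_Y$. They are the relative entropies of the respective marginals with respect to $\bar\rho_Y$. They are therefore nonnegative, nondecreasing in $Y$, and at most $S(\bar\rho)=h(\epsilon)$. It follows that
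\[
\delta_{BD}-\delta_D=(\chi_{BD}-\chi_D)-(\chi'_{BD}-\chi'_D)\le h(\epsilon),
\]
which proves Eq.~(\ref{eq:WM}).

If $D$ is trivial, Eq.~(\ref{eq:delta}) reads $S_A-S_B-S_{AB}\le\delta_B$, and $\delta_B\le h(\epsilon)$. We now apply Lemma~\ref{lem:phase} of Appendix~\ref{app:phase} to the tensor product defined by $\mathcal A_B$ and its commutant. The vectors $\Psi_+\pm z\Psi_-$ are related by $P$ and have equal entropy on $B$, so the lemma yields $|\delta_B|\le f(\epsilon)$. Exchanging $A$ and $B$ completes the proof of Eq.~(\ref{eq:AL}).

For a pure state, take $\Psi=\psi$. Let $T$ be the partial trace of $|\psi_-\rangle\langle\psi_+|$ over the commutant of $\mathcal A_A$. Then $\tr T=0$ and $\|T\|_1\le\sqrt{\epsilon(1-\epsilon)}$. Both $\rho_A(\psi)$ and $\rho_A(U\psi)$ have the form $\bar\rho_A+\Delta$ with $\Delta=zT+z^*T^\dagger$ and $|z|=1$. The operators $\bar\rho_A\pm\Delta$ have equal spectra, and $\Lambda_k$ is convex. Therefore
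\[
0\le\Lambda_k(\bar\rho_A+\Delta)-\Lambda_k(\bar\rho_A)\le\tfrac12\|\Delta\|_1\le\|T\|_1 .
\]
Together with Lemma~\ref{lem:twist}, this proves Eq.~(\ref{eq:KF}).
\end{proof}

To see how tight these bounds are, consider for $\epsilon\le\frac12$ the two-mode state
\begin{equation}\label{eq:example}
\sqrt{\tfrac{1-\epsilon}2}\,(1+\xi_1\xi_2)+\sqrt{\tfrac\epsilon2}\,(\xi_1+\xi_2).
\end{equation}
Both modes are half filled, with $\langle b_1\rangle=\sqrt{\epsilon(1-\epsilon)}$ and $\langle b_2\rangle=0$. Mode $1$ has the eigenvalues $\frac12\pm\sqrt{\epsilon(1-\epsilon)}$, and mode $2$ is maximally mixed. Equation~(\ref{eq:KF}) is thus saturated for every $\epsilon$. The entropies differ by
\begin{equation}
\ln2-h\bigl(\tfrac12+\sqrt{\epsilon(1-\epsilon)}\bigr)=2\epsilon-\tfrac23\epsilon^2+O(\epsilon^3),
\end{equation}
and $f(\epsilon)$ has the same expansion. Hence Eq.~(\ref{eq:AL}) is optimal through second order. In particular, the coefficient of $1-F$ in the bound
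\begin{equation}
|S_A-S_B|\le S_{AB}+(1-F)
\end{equation}
cannot be lowered. For $\epsilon=\frac12$ we recover the example of Refs.~\cite{Moriya2002,Friis2016}. It saturates Eq.~(\ref{eq:AL}), and also Eq.~(\ref{eq:WM}) if $A$ is mode~$2$, $B$ is mode~$1$, and $D$ is an empty mode. The maximal violation of both inequalities is therefore exactly $\ln2$. A related one-bit bound, on the difference between fermionic and Jordan--Wigner entropies of disjoint intervals, appears in Ref.~\cite{Sokolovs2026}.

\section{Discussion}

The parity SSR was known to be one way of giving fermionic pure states a well-defined entanglement spectrum. We have shown that it is the only way, provided that all Bogoliubov modes count as subsystems and that an empty mode may be added to a system. The conclusion holds for each state separately, and it uses no assumption about dynamics, measurements or spacetime symmetries. Neither proviso can be dropped, as the examples of Secs.~\ref{sec:bip} and~\ref{sec:exc} show. Without the empty mode, the answer depends on $n$ modulo four, through the two signs in Eq.~(\ref{eq:C}).

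Three questions remain open. Theorem~\ref{thm:main} concerns spectra or, equivalently, R\'enyi-2 entropies, and we have not shown that equality of the von Neumann entropies alone leads to the same list. We have not estimated how $\kappa_n$ in Eq.~(\ref{eq:lower}) depends on $n$. Finally, we do not know whether the state of Eq.~(\ref{eq:example}) maximizes the entropy difference for every $\epsilon$ between $0$ and $\frac12$.

\appendix

\section{Two normal forms for even vectors}\label{app:normal}

Here we prove the algebraic facts about $W$ and $Q$, defined in Eq.~(\ref{eq:WQ}), that were used for odd $n$. The strategy of projecting onto fewer modes is also used to characterize Gaussian states~\cite{SeynnaeveTairi2024,Wei2026}. Throughout, the zero form counts as a product.

\begin{lemma}\label{lem:normal}
Let $x$ and $y$ be even forms.

(a) If $x,y$ are linearly independent and $W(gx,gy)$ is a product of two 1-forms for all $g\in G_n$, then some $g$ maps their span onto the span of $1$ and $\xi_1\xi_2$.

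(b) If $x\ne0$ and $Q(gx)$ is the product of a 1-form and a 3-form for all $g\in G_n$, then $gx\propto1+\xi_1\eta$ for some $g$ and some 3-form $\eta$ in $\xi_2,\dots,\xi_n$.
\end{lemma}

\begin{proof}
Both hypotheses are preserved by $G_n$, by rescaling, and by linear substitutions. The first depends only on the span of $x$ and $y$. Setting $\xi_j=0$ for $j>d$ is an algebra homomorphism that commutes with $G_d$. The factorization properties therefore pass to this \emph{truncation} to $d$ modes.

For $d=2p$ we write $\omega_\ell=\xi_{2\ell-1}\xi_{2\ell}$ and $\Omega=\omega_1\cdots\omega_p$. On products of distinct $\omega_\ell$, the group element
\begin{equation}
g_{\mathbf t}=\exp\sum_{\ell=1}^pt_\ell\,b_{2\ell}b_{2\ell-1}
\end{equation}
acts by the replacement $\omega_\ell\mapsto t_\ell+\omega_\ell$.

(a) The rational function $y[X]/x[X]$ is not constant. Its partial derivatives are the coefficients of $W(g_Xx,g_Xy)/x[X]^2$. We may thus assume $x_0=1$ and $W(x,y)\neq0$. Multiplying both forms by $e^{-x_2}$ leaves $W$ unchanged and removes $x_2$. Subtracting a multiple of $x$ from $y$ removes $y_0$. Then $y_2=W(x,y)$, and after a linear substitution $x=1$ and $y=\omega_1$ up to terms of degree at least four.

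Suppose that such terms occur, and let $d=2p\ge4$ be their lowest degree. After a generic linear substitution, truncation to $d$ modes annihilates neither $y_2$ nor the pair $(x_d,y_d)$, since each requirement holds on a nonempty Zariski-open set of substitutions. A further substitution in $d$ variables gives
\begin{equation}
x=1+a\Omega,\qquad y=\omega_1+a'\Omega,
\end{equation}
with $(a,a')\ne(0,0)$. Put $\tau=t_1\cdots t_p$. The scalar parts of $g_{\mathbf t}x$ and $g_{\mathbf t}y$ are $\varphi=1+a\tau$ and $\varphi'=t_1+a'\tau$. We find $W(g_{\mathbf t}x,g_{\mathbf t}y)=\sum_\ell w_\ell\,\omega_\ell$ with $w_\ell=\varphi\,\partial_{t_\ell}\varphi'-\varphi'\partial_{t_\ell}\varphi$. In particular,
\begin{equation}
w_1=1+a'\tau/t_1,\qquad w_2=(a'-at_1)\,\tau/t_2 .
\end{equation}
Both are nonzero for generic $\mathbf t$. The coefficient $2w_1w_2$ of $\omega_1\omega_2$ in $W^2$ is then nonzero, whereas a product of 1-forms has square zero. Hence no higher terms occur.

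(b) Applying a suitable $g_X$, rescaling, and multiplying by $e^{-x_2}$, we may assume $x=1+x_4+x_6+\cdots$. Then $x_4=Q(x)$ has a linear factor, so it suffices to exclude terms of degree six or more.

Let $d=2p\ge6$ be the lowest such degree. Relabel the modes so that $\Omega$ occurs in $x_d$, and truncate to $d$ modes. After a linear substitution,
\begin{equation}
x=1+\xi_1\eta+a\Omega,\qquad a\neq0,
\end{equation}
where $\eta$ is a 3-form in $\xi_2,\dots,\xi_d$. The substitution $\xi_1\mapsto s^{d-1}\xi_1$, $\xi_j\mapsto\xi_j/s$ for $j\ge2$ fixes $1$ and $\Omega$, and multiplies $\xi_1\eta$ by $s^{d-4}$. A 4-form has a linear factor exactly if its product with some 1-form of unit norm vanishes, which is a closed condition. Letting $s\to0$, we see that $1+a\Omega$ also satisfies the hypothesis.

For $t_1=\dots=t_p=1$, however, $g_{\mathbf t}(1+a\Omega)=1+ae^\omega$ with $\omega=\sum_\ell\omega_\ell$, and
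\begin{equation}
Q(1+ae^\omega)=\tfrac12a\,\omega^2 .
\end{equation}
If $\omega^2$ had a linear factor $\zeta$, then $\zeta\omega^{p-1}=0$, because $p\geq3$. But $\omega^{p-1}$ is proportional to $\sum_\ell\prod_{k\ne\ell}\omega_k$, and its products with $\xi_1,\dots,\xi_d$ are linearly independent. This is a contradiction.
\end{proof}

\section{Phase dependence of the entanglement entropy}\label{app:phase}

The following estimate holds in any finite-dimensional tensor product. Its proof starts from the second-derivative formula used by Gour and Friedland~\cite{GourFriedland2013}.

\begin{lemma}\label{lem:phase}
Let $\Psi_\pm$ be orthogonal bipartite vectors with $\|\Psi_+\|^2=1-\epsilon$ and $\|\Psi_-\|^2=\epsilon\le\frac12$. For $|z|=1$, let $s(z)$ be the entanglement entropy of $\Psi_++z\Psi_-$. Then
\begin{equation}
|s(1)+s(-1)-s(i)-s(-i)|\le2f(\epsilon).
\end{equation}
\end{lemma}

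\begin{proof}
Let $E$ and $O$ be the coefficient matrices of $\Psi_+$ and $\Psi_-$, padded with zeros to be square. For $z\in\mathbb C$ and $t>0$, put $M=E+zO$ and
\[
H_t(z)=\tr\bigl[(MM^\dagger+t)\ln(MM^\dagger+t)\bigr].
\]
This function is smooth, and $H_t(z)\to-s(z)$ for $|z|=1$ as $t\to0$. In the coordinates $z=(1+i)u+(1-i)v$, the points $\pm1,\pm i$ are the corners of the square $|u|,|v|\le\frac12$, and $\partial_u\partial_v=2\partial_z^2+2\partial_{z^*}^2$. Integration over this square gives
\begin{align}
&H_t(1)+H_t(-1)-H_t(i)-H_t(-i)\nonumber\\
&\qquad=4\iint\re\bigl(\partial_z^2H_t\bigr)\,du\,dv .\label{eq:square}
\end{align}

At a given $z$, choose bases in which $M$ is diagonal with entries $m_j\ge0$. Since $\partial_z(MM^\dagger)=OM^\dagger$ and $\partial_z^2(MM^\dagger)=0$, the divided-difference formula for the second derivative of a trace function yields
\begin{align}
\partial_z^2H_t&=\sum_{j,k}\theta_{jk}\,O_{jk}O_{kj},\\
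\theta_{jk}&=m_jm_k\frac{\ln(m_j^2+t)-\ln(m_k^2+t)}{m_j^2-m_k^2},
\end{align}
where the quotient is read as a derivative if $m_j=m_k$. The geometric mean is at most the logarithmic mean, so $0\le\theta_{jk}\le1$. Hence $|\partial_z^2H_t|\le\|O\|_2^2$, and we may let $t\to0$ under the integral. In this limit, $\theta_{jj}=1$ whenever $m_j>0$.

Let $\nu=\|M\|_2^2=1-\epsilon+\epsilon|z|^2$. Because $\tr M^\dagger O=\epsilon z^*$, we can write $O=(\epsilon z^*/\nu)M+O'$ with $\tr M^\dagger O'=0$ and $\|O'\|_2^2=\epsilon(1-\epsilon)/\nu$. The cross terms vanish, and we are left with
\begin{equation}
\lim_{t\to0}\partial_z^2H_t=\frac{\epsilon^2(z^*)^2}{\nu}+\sum_{j,k}\theta_{jk}\,O'_{jk}O'_{kj}.
\end{equation}
We have $|z|^2=2(u^2+v^2)$ and $\re[(z^*)^2]=4uv$, so the real part of the first term integrates to zero. The second term has modulus at most $\|O'\|_2^2$. Inserting this into Eq.~(\ref{eq:square}) proves the claim.
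\end{proof}

\begin{thebibliography}{99}

\bibitem{Moriya2002}
H.~Moriya, \emph{Some aspects of quantum entanglement for CAR systems}, Lett.\ Math.\ Phys.\ \textbf{60}, 109 (2002) [arXiv:math-ph/0110022].

\bibitem{Moriya2005}
H.~Moriya, \emph{Validity and failure of some entropy inequalities for CAR systems}, J.\ Math.\ Phys.\ \textbf{46}, 033508 (2005) [arXiv:math-ph/0405042].

\bibitem{Friis2016}
N.~Friis, \emph{Reasonable fermionic quantum information theories require relativity}, New J.\ Phys.\ \textbf{18}, 033014 (2016) [arXiv:1502.04476].

\bibitem{Szalay2021}
Sz.~Szalay, Z.~Zimbor\'as, M.~M\'at\'e, G.~Barcza, C.~Schilling, and \"O.~Legeza, \emph{Fermionic systems for quantum information people}, J.\ Phys.\ A \textbf{54}, 393001 (2021) [arXiv:2006.03087].

\bibitem{HKW1968}
G.~C.~Hegerfeldt, K.~Kraus, and E.~P.~Wigner, \emph{Proof of the fermion superselection rule without the assumption of time-reversal invariance}, J.\ Math.\ Phys.\ \textbf{9}, 2029 (1968).

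\bibitem{DAriano2014}
G.~M.~D'Ariano, F.~Manessi, P.~Perinotti, and A.~Tosini, \emph{The Feynman problem and fermionic entanglement: Fermionic theory versus qubit theory}, Int.\ J.\ Mod.\ Phys.\ A \textbf{29}, 1430025 (2014) [arXiv:1403.2674].

\bibitem{Johansson2016}
M.~Johansson, \emph{Comment on `Reasonable fermionic quantum information theories require relativity'}, arXiv:1610.00539.

\bibitem{Vidal2021}
N.~Tibau Vidal, M.~L.~Bera, A.~Riera, M.~Lewenstein, and M.~N.~Bera, \emph{Quantum operations in an information theory for fermions}, Phys.\ Rev.\ A \textbf{104}, 032411 (2021) [arXiv:2102.09074].

\bibitem{AmosovFilippov2017}
G.~G.~Amosov and S.~N.~Filippov, \emph{Spectral properties of reduced fermionic density operators and parity superselection rule}, Quantum Inf.\ Process.\ \textbf{16}, 2 (2017) [arXiv:1512.01828].

\bibitem{ArakiLieb1970}
H.~Araki and E.~H.~Lieb, \emph{Entropy inequalities}, Commun.\ Math.\ Phys.\ \textbf{18}, 160 (1970).

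\bibitem{Chevalley1954}
C.~Chevalley, \emph{The Algebraic Theory of Spinors} (Columbia University Press, New York, 1954).

\bibitem{Foit1983}
J.~J.~Foit, \emph{Abstract twisted duality for quantum free Fermi fields}, Publ.\ RIMS, Kyoto Univ.\ \textbf{19}, 729 (1983).

\bibitem{Oszmaniec2014}
M.~Oszmaniec, J.~Gutt, and M.~Ku\'s, \emph{Classical simulation of fermionic linear optics augmented with noisy ancillas}, Phys.\ Rev.\ A \textbf{90}, 020302(R) (2014).

\bibitem{Gottlieb1966}
D.~H.~Gottlieb, \emph{A certain class of incidence matrices}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{17}, 1233 (1966).

\bibitem{ArakiMoriya2003}
H.~Araki and H.~Moriya, \emph{Equilibrium statistical mechanics of fermion lattice systems}, Rev.\ Math.\ Phys.\ \textbf{15}, 93 (2003).

\bibitem{GMS2009}
G.~Gour, I.~Marvian, and R.~W.~Spekkens, \emph{Measuring the quality of a quantum reference frame: The relative entropy of frameness}, Phys.\ Rev.\ A \textbf{80}, 012307 (2009).

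\bibitem{Sokolovs2026}
A.~Sokolovs, \emph{Parity superselection obstructs monogamy of mutual information in free fermions}, arXiv:2603.14154.

\bibitem{SeynnaeveTairi2024}
T.~Seynnaeve and N.~Tairi, \emph{Universal equations for maximal isotropic Grassmannians}, J.\ Symbolic Comput.\ \textbf{121}, 102260 (2024).

\bibitem{Wei2026}
F.~Wei, K.-W.~Wu, Z.~Liu, and Z.-W.~Liu, \emph{Robust exponential lower bounds for fermionic and bosonic Gaussian ranks}, arXiv:2610.02172.

\bibitem{GourFriedland2013}
G.~Gour and S.~Friedland, \emph{The minimum entropy output of a quantum channel is locally additive}, IEEE Trans.\ Inf.\ Theory \textbf{59}, 603 (2013) [arXiv:1105.6122].

\end{thebibliography}
\end{document}
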